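\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ran}{ran}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}

\title{\huge Poincar\'e duality and intermediate Hilbert complexes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(M,g)$ be an oriented riemannian manifold, possibly incomplete. We give short proofs of two results of Bei on the image of the minimal $L^2$-cohomology in the maximal one:
\begin{enumerate}
\item for reduced cohomology, the image satisfies Poincar\'e duality;
\item if $d_{min}$ has closed range, the image is the cohomology of a Hilbert complex lying between the minimal and the maximal complex.
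\end{enumerate}
The first reduces to the fact that a bounded operator and its adjoint have isomorphic ranges, and needs no finiteness assumption. For the second, a single orthogonal projection defines the complex. We also show that the abstract form of the duality theorem requires a symmetry hypothesis, which always holds in the geometric setting.
\end{abstract}

\section*{Introduction}

On an incomplete riemannian manifold $(M,g)$ the exterior derivative may have many closed extensions in $L^2$. The extreme ones, $d_{min}$ and $d_{max}$, define Hilbert complexes in the sense of Br\"uning and Lesch \cite{BL}, and Poincar\'e duality can fail for both. Bei \cite{B} studied the groups
\begin{align*}
H^j_{2,m\to M}(M,g)&:=\im\big(H^j_{2,min}(M,g)\to H^j_{2,max}(M,g)\big),\\
\overline H^j_{2,m\to M}(M,g)&:=\im\big(\overline H^j_{2,min}(M,g)\to \overline H^j_{2,max}(M,g)\big),
\end{align*}
where the bar denotes reduced cohomology. For manifolds with edges such images had been considered by Hunsicker and Mazzeo \cite{HM}. Our purpose is to give a simple proof of the main result of \cite{B}, namely its Theorems 3 and 4, in the following form.

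\begin{teo}\label{main}
Let $(M,g)$ be an oriented riemannian manifold of dimension $n$. Its minimal and maximal $L^2$ de Rham complexes are complementary (Definition \ref{compl}), and the following statements hold.
\begin{enumerate}
\item $\overline H^j_{2,m\to M}(M,g)\cong\overline H^{n-j}_{2,m\to M}(M,g)$ for every $j$.
\item If every $d_{min,j}$ has closed range, there is a Hilbert complex $(L^2\Omega^*(M,g),d_{\mm,*})$ with $d_{min,j}\subseteq d_{\mm,j}\subseteq d_{max,j}$ whose cohomology is $H^j_{2,m\to M}(M,g)$. Its differentials have closed range, and its cohomology groups in degrees $j$ and $n-j$ are isomorphic.
\item The minimal complex is Fredholm if and only if the maximal one is. In that case the second statement applies, and $(L^2\Omega^*(M,g),d_{\mm,*})$ is a Fredholm complex with Poincar\'e duality.
\end{enumerate}
\end{teo}

In \cite{B} the two isomorphisms are stated under finiteness assumptions, which we do not need. As there, we deduce the theorem from two results on a pair of Hilbert complexes $(H_*,D_*)\subseteq(H_*,L_*)$. Each now rests on one observation.
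\begin{itemize}
\item The image in reduced cohomology is the range of a product of two orthogonal projections, onto $\ker D_j$ and onto $\ker L_{j-1}^*$. The Hodge star exchanges the two factors, so it turns the product into an adjoint.
\item If $\ran D_j$ is closed, then $L_j^{-1}(\ran D_j)$ is closed in the graph norm. The domain of the intermediate differential consists of those $u\in L_j^{-1}(\ker D_{j+1})$ whose projection onto this subspace lies in the domain of $D_j$.
\end{itemize}

We compare this with the proofs known to us. Duality is proved in \cite{B} by means of two Kodaira decompositions and six projections between their summands. The idea of using mutually adjoint projections comes from that proof. We apply it directly to the two kernels, which makes harmonic spaces and Kodaira decompositions unnecessary. Products of two projections are a classical tool, see \cite{Ha}. A second proof, in \cite[Section 2.3]{B}, checks that the wedge pairing is well defined and non-degenerate and then uses finite dimensionality. A related annihilator argument for $L^p$-cohomology is given in \cite{GT}.

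The longer part of the argument in \cite{B} is the construction of the intermediate complex, whose scheme is used again in \cite[Theorem 1.2]{B2}. It splits the domains of $D_j$ and $L_j$, proves by a sequence argument that an auxiliary projection has closed range, assembles the new domain from three orthogonal pieces, and computes kernel and range piece by piece. We keep the use of the graph inner product and arrive at the same operator, but the second observation replaces all these steps by one paragraph.

One statement of \cite{B} cannot be proved as printed. Its abstract duality theorem (Theorem 1 there, and with it the duality clause of Theorem 2) is stated for all complementary pairs, and in that generality it is false. Its proof uses a further property, condition \eqref{sym} below, and we prove the theorem under that condition. The condition holds in every geometric situation of \cite{B}, so the geometric theorems lose nothing. The existence part of \cite[Theorem 2]{B} is proved exactly as stated.

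The first section contains the two abstract proofs. The second deduces Theorem \ref{main} and the associated Hodge theorem. The last section, which the proofs do not use, examines the hypotheses and gives the counterexample.

\section{Hilbert Complexes}

We first fix notation. A \emph{Hilbert complex} $(H_*,D_*)$ consists of Hilbert spaces $H_0,\dots,H_n$ and closed, densely defined operators $D_j:H_j\to H_{j+1}$ with $\ran D_j\subseteq\ker D_{j+1}$. Spaces outside this range of degrees are zero, and $\dom(D_j)$ is the domain of $D_j$. We put
$$H^j(D):=\ker D_j/\ran D_{j-1},\qquad \overline H^j(D):=\ker D_j/\overline{\ran D_{j-1}}.$$
The complex is \emph{Fredholm} if every $H^j(D)$ is finite dimensional. It has \emph{Poincar\'e duality} if moreover $H^j(D)\cong H^{n-j}(D)$ for all $j$. The adjoints $D_j^*$ form the \emph{dual complex}. The following facts are standard.

\begin{prop}[{\cite[Section 2]{BL}}]\label{std}
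Let $(H_*,D_*)$ be a Hilbert complex.
\begin{enumerate}
\item It is Fredholm if and only if its dual complex is, and then every $\ran D_j$ is closed.
\item The operator $D_j^*D_j+D_{j-1}D_{j-1}^*$ is self-adjoint on its natural domain. Its kernel is $\ker D_j\cap\ker D_{j-1}^*\cong\overline H^j(D)$.
\end{enumerate}
\end{prop}

We write $(H_*,D_*)\subseteq(H_*,L_*)$ if each $L_j$ extends $D_j$. For such a pair let
$$I^j:=\im\big(H^j(D)\to H^j(L)\big),\qquad \overline I^j:=\im\big(\overline H^j(D)\to\overline H^j(L)\big).$$

\begin{defi}\label{compl}
Following \cite{B}, the pair is \textbf{complementary} if there are unitary maps $\phi_j:H_j\to H_{n-j}$ and constants $C_j\neq0$ such that, for all $j$,
\begin{equation}\label{inter}
L_{n-j-1}^*\,\phi_j=C_j\,\phi_{j+1}D_j,\quad\text{with equality of domains.}
\end{equation}
We call it \textbf{symmetric} if the $\phi_j$ can be chosen so that, in addition,
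\begin{equation}\label{sym}
\phi_j(\ker L_{j-1}^*)=\ker D_{n-j}\quad\text{for all }j.
\end{equation}
\end{defi}

Equation \eqref{inter} gives
\begin{equation}\label{ker}
\phi_j(\ker D_j)=\ker L_{n-j-1}^*.
\end{equation}
By \eqref{ker} in degree $n-j$, condition \eqref{sym} is automatic when $\phi_{n-j}\phi_j=\pm1$. This last identity is assumed, for another purpose, in \cite[Theorem 1.3]{B2}.

We can now prove the two abstract theorems.

\begin{teo}\label{duality}
If $(H_*,D_*)\subseteq(H_*,L_*)$ is a symmetric complementary pair, then $\overline I^j\cong\overline I^{n-j}$ for every $j$.
\end{teo}

\begin{proof}
Let $a_j$ and $b_j$ be the orthogonal projections of $H_j$ onto $\ker D_j$ and $\ker L_{j-1}^*$, and put $T_j:=b_ja_j$. Since $\ker b_j=\overline{\ran L_{j-1}}$, the map $b_j$ identifies $\overline I^j$ with $b_j(\ker D_j)=\ran T_j$. By \eqref{sym} and \eqref{ker},
$$\phi_jT_j\phi_j^{-1}=a_{n-j}b_{n-j}=T_{n-j}^*.$$
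It remains to recall that a bounded operator $T$ and its adjoint have isomorphic ranges. For finite rank this is linear algebra. In general, if $T=U|T|$ is the polar decomposition, then $\ran T^*=\ran(|T|U^*)=\ran|T|$, and $U$ maps this space isometrically onto $\ran T$.
\end{proof}

\begin{teo}\label{exist}
Let $(H_*,D_*)\subseteq(H_*,L_*)$ be any pair of Hilbert complexes such that every $\ran D_j$ is closed. Then there is a Hilbert complex $(H_*,P_*)$ with $D_j\subseteq P_j\subseteq L_j$ and
\begin{equation}\label{kr}
\ker P_j=\ker D_j,\qquad \ran P_j=\ran L_j\cap\ker D_{j+1}.
\end{equation}
In particular $H^j(P)=I^j$.
\end{teo}

\begin{proof}
With the graph inner product, $\dom(L_j)$ is a Hilbert space on which $L_j$ is continuous. Its subspaces
$$\dom(D_j)\ \subseteq\ S:=L_j^{-1}(\ran D_j)\ \subseteq\ V:=L_j^{-1}(\ker D_{j+1})$$
are closed: the first because $D_j$ is closed, the other two as preimages of closed subspaces. Let $\pi:V\to S$ be the orthogonal projection, and let $P_j$ be the restriction of $L_j$ to
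$$\dom(P_j):=\{u\in V:\ \pi u\in\dom(D_j)\}.$$
This subspace is closed and contains $\dom(D_j)$, so $P_j$ is a closed extension of $D_j$.

If $P_ju=0$, then $u\in S$, so $u=\pi u\in\dom(D_j)$. Hence $\ker P_j=\ker D_j$. Given $u\in V$, choose $v\in\dom(D_j)$ with $D_jv=L_j\pi u$. Then $w:=u-\pi u+v$ satisfies $\pi w=v$ and $P_jw=L_ju$. Hence $\ran P_j=L_j(V)$, and \eqref{kr} is proved. It shows that $\ran P_j\subseteq\ker P_{j+1}$ and that $H^j(P)=\ker D_j/(\ran L_{j-1}\cap\ker D_j)=I^j$.
\end{proof}

Together the two theorems give the following.

\begin{cor}\label{both}
Let $(H_*,D_*)\subseteq(H_*,L_*)$ be a symmetric complementary pair.
\begin{enumerate}
\item If every $\ran D_j$ is closed, then every $\ran P_j$ is closed and $H^j(P)\cong H^{n-j}(P)$.
\item If one of the two complexes is Fredholm, so is the other. Then $(H_*,P_*)$ exists and is a Fredholm complex with Poincar\'e duality.
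\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{inter}, the $\phi_j$ carry the kernels and ranges of $(H_*,D_*)$ onto those of the dual complex of $(H_*,L_*)$. In the first case every $L_j^*$ therefore has closed range, and so does every $L_j$ by the closed range theorem. Thus $\ran P_j$ is closed by \eqref{kr}, and $H^j(P)=I^j=\overline I^j$, to which Theorem \ref{duality} applies. In the second case Proposition \ref{std} shows that both complexes are Fredholm and have closed ranges. So the first case applies, and $I^j$ is finite dimensional.
\end{proof}

\begin{rem}
We have $\dom(P_j)=\dom(D_j)\oplus(V\ominus S)$ and $S=\dom(D_j)+\ker L_j$. So $V\ominus S$ is the space called $N_j$ in \cite{B}, and $P_j$ is the operator constructed there. The applications given in \cite{B} therefore concern the same complex.
\end{rem}

\section{Geometric Applications}

Let $(M,g)$ be an oriented riemannian manifold of dimension $n$. Let $d_j:\Omega_c^j(M)\to\Omega_c^{j+1}(M)$ be the exterior derivative and $\delta_j$ its formal adjoint. Their closures in $L^2$ are $d_{min,j}$ and $\delta_{min,j}$. The distributional extension of $d_j$ is $d_{max,j}=\delta_{min,j}^*$, so $d_{max,j}^*=\delta_{min,j}$. This gives the pair of Hilbert complexes
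$$(L^2\Omega^*(M,g),d_{min,*})\subseteq(L^2\Omega^*(M,g),d_{max,*}).$$

\begin{proof}[Proof of Theorem \ref{main}]
The Hodge star is unitary, maps $\Omega_c^j(M)$ onto $\Omega_c^{n-j}(M)$, and satisfies $\delta_{n-j-1}{*}=\pm{*}d_j$ there. Taking closures gives $d_{max,n-j-1}^*{*}=\pm{*}d_{min,j}$, which is \eqref{inter}. Since ${*}{*}=\pm1$, condition \eqref{sym} holds too. Now apply Theorems \ref{duality} and \ref{exist} and Corollary \ref{both}, with $d_{\mm,j}:=P_j$.
\end{proof}

The Hodge theorem of \cite[Corollary 1]{B} follows in the usual way.

\begin{cor}
Suppose that every $d_{min,j}$ has closed range. Then the Hodge Laplacian on $\Omega_c^j(M)$ has a self-adjoint extension $\Delta_{\mm,j}$ with closed range and
$$\ker\Delta_{\mm,j}\cong H^j_{2,m\to M}(M,g).$$
If the minimal or the maximal complex is Fredholm, then $\Delta_{\mm,j}$ is a Fredholm operator on its domain with the graph norm.
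\end{cor}

\begin{proof}
Write $P_j=d_{\mm,j}$ and put $\Delta_{\mm,j}:=P_j^*P_j+P_{j-1}P_{j-1}^*$. It extends the Hodge Laplacian because $d_{min,j}\subseteq P_j$ and $\delta_{min,j}\subseteq P_j^*$. As the $P_j$ have closed range, Proposition \ref{std} gives self-adjointness and the kernel.

An element $u\in\dom(\Delta_{\mm,j})$ orthogonal to the kernel is an orthogonal sum $u'+u''$ with $u'\perp\ker P_j$ and $u''\in\ran P_{j-1}$. The operators $P_j$ and $P_{j-1}^*$ have closed range, so they are bounded below on the orthogonal complements of their kernels. Thus, with $c$ independent of $u$,
$$\|u\|^2\le c\big(\|P_ju'\|^2+\|P_{j-1}^*u''\|^2\big)=c\,\langle\Delta_{\mm,j}u,u\rangle,$$
and $\Delta_{\mm,j}$ has closed range. In the Fredholm case its kernel, hence also its cokernel, is finite dimensional.
\end{proof}

\begin{rem}
Theorem \ref{main} also holds for the complexes of differential operators treated in \cite[Section 2.1]{B}. These are complexes $Q_j:C_c^\infty(M,E_j)\to C_c^\infty(M,E_{j+1})$ with bundle isometries $\phi_j:E_j\to E_{n-j}$ such that
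$$Q_{n-j-1}^t\phi_j=c_j\phi_{j+1}Q_j,\qquad c_j\neq0,$$
where $t$ denotes the formal adjoint. Taking closures gives \eqref{inter} for the minimal and maximal extensions. Taking formal adjoints first gives $Q_{n-j}\phi_j=\overline{c}_{j-1}\phi_{j-1}Q_{j-1}^t$, and the closure of this identity gives \eqref{sym}.
\end{rem}

\section{Final considerations}

The proof of Theorem \ref{exist} uses its hypothesis only to know that $S$ is closed. This weaker condition is also necessary.

\begin{prop}
Let $(H_*,D_*)\subseteq(H_*,L_*)$. A closed operator $P_j$ with $D_j\subseteq P_j\subseteq L_j$ satisfying \eqref{kr} exists if and only if $S=\dom(D_j)+\ker L_j$ is closed in the graph norm of $L_j$.
\end{prop}

\begin{proof}
Only necessity remains. Given $P_j$, the sum map $\dom(P_j)\times\ker L_j\to V$ is continuous, and it is onto by the second equality in \eqref{kr}. It is therefore a quotient map, by the open mapping theorem. By the first equality in \eqref{kr}, the preimage of $S$ is $\dom(D_j)\times\ker L_j$, which is closed. Hence $S$ is closed.
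\end{proof}

We turn to condition \eqref{sym}. On taking orthogonal complements, it says that $\phi_j$ maps $\overline{\ran L_{j-1}}$ onto $\overline{\ran D_{n-j}^*}$. The proof of \cite[Theorem 1]{B} uses this property, but \eqref{inter} provides it only for $\phi_{n-j}^{-1}$. The condition cannot be omitted.

\begin{prop}
There is a complementary pair $(H_*,D_*)\subseteq(H_*,L_*)$ of Fredholm complexes with $n=3$ such that $I^1=\overline I^1$ has dimension one and $I^2=\overline I^2=0$.
\end{prop}

\begin{proof}
On $L^2(0,1)$ let $\partial=d/dx$ with domain $W^{1,2}(0,1)$, and let $\partial_\pm$ be its restrictions to $\{u(1)=\pm u(0)\}$. These operators are closed and densely defined, and:
\begin{itemize}
\item $\partial$ is onto, and its kernel consists of the constants;
\item $\partial_+$ has the same kernel, and its range is the orthogonal complement of the constants;
\item $\partial_-$ is bijective.
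\end{itemize}
The operators $\partial^*\partial$ and $\partial_\pm^*\partial_\pm$ are the Neumann, periodic and antiperiodic Laplacians. So each of $\partial$, $\partial_+$, $\partial_-$, regarded as an operator from the orthogonal complement of its kernel to its range, is unitarily equivalent to a diagonal operator with entries in $\{k\pi:k\ge1\}$. Let $\Lambda$ be the self-adjoint diagonal operator on a separable Hilbert space in which each of these entries has infinite multiplicity. Adding any of the three diagonal operators to $\Lambda$ as a direct summand does not change its unitary equivalence class.

Write $T[j]$ for the two-term complex given by an operator $T$ from degree $j$ to degree $j+1$, and $F_j$ for a one-dimensional space placed in degree $j$. With $N:=\Lambda[0]\oplus\Lambda[1]\oplus\Lambda[2]$, put
$$D:=\partial_+[1]\oplus\partial_-[2]\oplus N\ \subseteq\ L:=\partial[1]\oplus\partial[2]\oplus N.$$
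By the above, both $D$ and $L$ are unitarily isomorphic to $R:=F_1\oplus F_2\oplus N$. Since $\Lambda$ is bijective, both are Fredholm. Passing to the dual complex and replacing each degree $j$ by $3-j$ exchanges $F_1$ with $F_2$ and $\Lambda[j]$ with $\Lambda[2-j]$, so it returns $R$. Hence $D$ is unitarily isomorphic to the regraded dual of $L$. This is \eqref{inter} with $C_j=1$.

The constants in the source of $\partial_+$ span both $H^1(D)$ and $H^1(L)$, so $\dim I^1=1$. The constant $1$ in the target of $\partial_+$ spans $H^2(D)$. It equals $\partial x$, so it is exact in $L$ and $I^2=0$.
\end{proof}

\end{document}
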